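\documentclass[11pt]{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\LP}{\mathit{LP}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mwt}{\textsf{MWT}}

\title{Minimum Latency with Release Times: Near-Optimal Waiting Times\\ with a Faster Repairman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the traveling repairman problem in which requests have release times and pay only for the time they wait after their release. Formally, we are given $n$ requests in a metric space, with release times $\{r_j\}$ and weights $\{w_j\}$. We seek a route that visits each request $j$ at a time $t_j\ge r_j$ and minimizes $\sum_j w_j(t_j-r_j)$. We call this the {\em minimum waiting time} (\mwt) problem. It is polynomially hard to approximate, so we give the algorithm a faster vehicle and compare it with the optimal unit-speed route.

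Our main result is a polynomial-time algorithm, for arbitrary metrics and weights, that uses speed $O(\delta^{-3}\log\frac1\e)$, serves {\em each} request with probability at least $1-\e$, and has expected cost at most $1+\delta$ times the optimum. Speed $O(\delta^{-3}\log n)$ suffices to serve all requests. On the line, we serve all requests with constant speed and a constant approximation factor. For routing with time windows, we show that if all windows can be met at unit speed, then one can efficiently meet a $(1-\e)$-fraction of them at speed $O(\log\frac1\e)$, however much the window lengths vary. We also show that extra speed is necessary for \mwt, even if a small constant fraction of the requests may be left unserved.

The algorithms rest on two linear programs. The first locates the optimal vehicle, at every time, to within an error that the requests can pay for. This decouples the decisions made at different times, so that the second can be rounded by independent sampling.
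\end{abstract}

\section{Introduction}\label{intro}

In the minimum-latency, or traveling repairman, problem, a vehicle visits clients so as to minimize the sum of their visiting times. This sum is the total waiting time only if all clients are present from the start. In most applications, such as a technician answering calls or a machine switching between products, requests are spread over a long horizon. The sum of the visiting times is then dominated by the sum of the release times, and a constant-factor approximation for it says almost nothing about how long anyone waits. The relevant quantity is the time between release and service, known in scheduling as flow time.

We consider the offline problem of minimizing this quantity. There are $n$ requests $1,\ldots,n$ and an origin $0$, with metric distances $d(i,j)$; distinct requests may be co-located. Request $j$ has a release time $r_j\ge0$ and a weight $w_j>0$, and we put $r_0=0$. All data are integers. A {\em speed-$\sigma$ schedule} consists of a set $S$ of served requests and times $t_j\ge r_j$ for $j\in S$, with $t_0=0$, such that $d(i,j)\le\sigma|t_i-t_j|$ for all $i,j\in S\cup\{0\}$. Its cost is
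\[
\sum_{j\in S}w_j(t_j-r_j).
\]
The {\em minimum waiting time} (\mwt) problem asks for a cheapest speed-$1$ schedule that serves all requests. We denote its cost by $\OPT$.

No useful guarantee is possible at unit speed (Theorem~\ref{hard}). The same is true of nonpreemptive flow time on one machine~\cite{KTW}, but there a constant-factor increase in speed restores a constant approximation factor~\cite{BCK}. We ask what survives of this when the machine has to travel.

\paragraph{Our results and techniques.}
Our main result (Theorem~\ref{main}) is an algorithm that uses speed $O(\delta^{-3}\log\frac1\e)$, serves every individual request with probability at least $1-\e$, and has expected cost at most $(1+\delta)\OPT$. The speed does not depend on $n$, the metric, or the spread of the weights. Note that the guarantee is per request. It does not allow us to discard all requests whose waiting times are untypical and then work at a single time scale. As a consequence, speed $O(\delta^{-3}\log n)$ gives a $(1+\delta)$-approximation that serves everybody (Corollary~\ref{all}).

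In Section~\ref{line} we obtain an $O(1)$-speed $O(1)$-approximation that serves everybody when the metric is a line. We do not obtain this for general metrics, and whether it is possible remains open. To our knowledge, no guarantees of these kinds were previously known for \mwt.

The usual approach to latency problems concatenates tours of geometrically increasing length through the origin. Here the vehicle cannot afford to return to the origin, and the relevant time scale goes up and down as requests arrive. We replace the origin by a moving {\em anchor}. A very simple LP assigns each request a radius, such that any two requests could be served by one vehicle if they were willing to wait for their radii. This LP ignores the routing problem altogether. Nevertheless, it determines the position of the optimal vehicle to a precision that we can charge to $\OPT$ (Claim~\ref{path}).

We may therefore restrict attention to schedules made of round trips from anchors, one for each dyadic time interval in some disjoint family. A second LP chooses the intervals and the trips. Any trip can now follow any other, so we can sample trips independently. Sampled intervals of different lengths may be nested, and a queueing argument bounds the resulting delays.

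Section~\ref{extn} gives two extensions. The first is to hard time windows: on feasible instances, speed $O(\log\frac1\e)$ suffices to meet each window with probability $1-\e$. The second allows service times, and so covers nonpreemptive weighted flow time with metric sequence-dependent setup times.

\paragraph{Related work.}
Without release times, constant-factor approximations for minimum latency go back to Blum et al.~\cite{Blum}; see also~\cite{CGRT}. Chakrabarty and Swamy~\cite{CS} introduced LP relaxations for it that choose a fractional route for every time bound, and rounded them using $\alpha$-points and the arborescence-packing theorem of Bang-Jensen, Frank and Jackson~\cite{BFJ}. Post and Swamy~\cite{PS} gave compact bidirected relaxations and a polynomial-time version of the packing theorem. We use these techniques within each time interval.

With release times, the sum of the visiting times admits constant guarantees even online~\cite{KdPPS}. Waiting time has been studied mainly under stochastic arrivals~\cite{BvR}. For a single machine without travel, Kellerer, Tautenhahn and Woeginger~\cite{KTW} proved polynomial inapproximability of nonpreemptive flow time. Bansal et al.~\cite{BCK} gave an $O(1)$-speed $O(1)$-approximation for the weighted version by rounding an LP over aligned intervals; this is the closest precedent for our main result. Speed augmentation was introduced in~\cite{KP}. Rejecting a small fraction of the jobs was proposed in~\cite{CDGK}, and combined with extra speed in~\cite{LTST}.

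For time windows, Bansal et al.~\cite{BBCM} gave an $O(\log^2n)$-approximation for the number of windows met at unit speed. Frederickson and Wittman~\cite{FW} studied both this objective and the speed needed to meet all windows. Their guarantees are constant for windows of equal length, and grow logarithmically with the ratio between the longest and the shortest window.

Our partition of the time axis is a Whitney decomposition~\cite{Whitney}. On the line we reduce to a geometric covering problem, in the spirit of Bansal and Pruhs~\cite{BP}.

\section{LP-rounding algorithms for \mwt}\label{approx}

Let $\{t^*_j\}$ be an optimal schedule, and let $F^*_j=t^*_j-r_j$, so that $F^*_0=0$. We can test whether $\OPT=0$, since this forces $t_j=r_j$ for all $j$. So assume that $\OPT>0$. An optimal schedule serves each request as early as its order permits. Hence the $t^*_j$ are integers bounded by $H:=\max_jr_j+n\max_{i,j}d(i,j)$, and $\OPT\ge1$. Throughout, $\delta\in(0,\frac12]$ is a parameter and $\kappa=4/\delta\ge8$.

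\paragraph{Radii and anchors.}
We first solve the following LP.
\begin{equation}
\min\ \sum_{j\ge1}w_j\ell_j\quad\text{s.t.}\quad
d(i,j)\le|r_i-r_j|+\ell_i+\ell_j\ \ \forall\,0\le i<j\le n;\qquad \ell_0=0;\qquad \ell\ge0.
\tag{R}\label{R}
\end{equation}
The vector $F^*$ is feasible, so the optimal value is at most $\OPT$. An optimal solution also has $\ell_j\le H$ for all $j$. We take an optimal solution and add $1/\sum_jw_j$ to every coordinate, including $\ell_0$. From now on $\ell$ denotes this positive vector. It satisfies $\sum_{j\ge1}w_j\ell_j\le2\OPT$, and
\begin{equation}\label{radii}
d(i,j)\le|r_i-r_j|+\ell_i+\ell_j,\qquad d(0,j)\le r_j+\ell_j\qquad\text{for all }i,j\in\{0,\ldots,n\}.
\end{equation}

Define $g(t)=\min_{0\le j\le n}(\ell_j+|t-r_j|)$. A {\em block} is an interval $J=[a2^k,(a+1)2^k)$, where $a\ge0$ and $k$ are integers ($k$ may be negative). We write $s_J$ for its left endpoint and $|J|$ for its length. Any two blocks are nested or disjoint.

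Call $J$ {\em anchored} if $g(s_J)\le\kappa|J|$. In that case its {\em anchor} $a_J$ is an index attaining $g(s_J)$, and its {\em budget} is $B_J=5\kappa|J|$. There are only $O(\kappa n)$ anchored blocks of any given length, and none is shorter than $\min_j\ell_j/\kappa$. By \eqref{radii}, any two anchored blocks $J,K$ satisfy
\begin{equation}\label{anchors}
d(a_J,a_K)\le|s_J-s_K|+\kappa|J|+\kappa|K|,\qquad d(0,a_J)\le s_J+\kappa|J|.
\end{equation}

\begin{claim}\label{whit}
Let $h:[0,\infty)\to\mathbb{R}$ be $1$-Lipschitz with $\inf h>0$. There is a partition $\Pc(h)$ of $[0,\infty)$ into blocks such that $|J|/\delta\le h(t)\le\kappa|J|$ for all $J\in\Pc(h)$ and all $t$ in the closure of $J$. The lengths of consecutive blocks differ by a factor of at most $4$. If $h\ge g$, then all blocks of $\Pc(h)$ are anchored.
\end{claim}
\begin{proof}
Call $J$ small if $|J|\le\delta h(t)$ throughout its closure. Sufficiently short blocks are small, sub-blocks of small blocks are small, and $[0,2^k)$ is not small for large $k$. So the maximal small blocks form a partition.

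The parent of a maximal small block $J$ has a point $t'$ in its closure with $h(t')<2|J|/\delta$. Hence $h(t)\le2|J|/\delta+2|J|\le\kappa|J|$ on the closure of $J$. Applying both bounds at the common endpoint of two consecutive blocks gives the factor $\kappa\delta=4$. The last assertion is immediate.
\end{proof}

The next claim shows that the optimal vehicle stays close to the anchors.

\begin{claim}\label{path}
Let $L_j\ge\ell_j+F^*_j$ for $j=0,\ldots,n$, let $h(t)=\min_j(L_j+|t-r_j|)$, and let $J\in\Pc(h)$. Then $J$ is anchored, and all requests $j$ with $|t^*_j-s_J|\le5|J|$ lie on a path that starts at $a_J$ and has length at most $B_J$.
\end{claim}
\begin{proof}
The block is anchored because $h\ge g$. Let $k$ attain $h(s_J)$, so that $\ell_k+F^*_k+|s_J-r_k|\le\kappa|J|$. For a request $j$ as in the statement, feasibility of $t^*$ and \eqref{radii} give
\[
d(j,k)\le|t^*_j-t^*_k|\le5|J|+|s_J-r_k|+F^*_k,\qquad d(k,a_J)\le\ell_k+|s_J-r_k|+\kappa|J|.
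\]
Thus $d(a_J,j)\le(3\kappa+5)|J|$. Visiting these requests in the order of $t^*$ adds at most $10|J|$, and $3\kappa+15\le5\kappa$.
\end{proof}

\paragraph{The main relaxation.}
Let $\B$ be the set of anchored blocks of length at most $12H$; it has polynomial size. Request $j$ is {\em eligible} for $J\in\B$ if $r_j\le s_J$ and $d(a_J,j)\le B_J$. A block $K$ is {\em near} $j$ if $\dist(r_j,K)\le|K|$.

The variable $z_J$ indicates that the vehicle makes a trip for block $J$. The variable $x_{jJ}$ indicates that this trip serves $j$, and is fixed to $0$ if $j$ is not eligible for $J$. The trip itself is described by arc variables $f^J$ on the complete digraph whose nodes are the requests and a root located at $a_J$. For a set $U$ of requests, $f^J_{\rm in}(U)$ and $f^J_{\rm out}(U)$ denote the total value on the arcs entering and leaving $U$. Put
\[
X_j=\sum_{J\in\B}(s_J-r_j)x_{jJ},\qquad Y_j=\sum_{K\in\B\text{ near }j}|K|z_K .
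\]
The term $Y_j$ charges $j$ for long trips that may hold it up. With $J,K$ ranging over $\B$, the LP is as follows.
\begin{alignat}{2}
\min\quad&\sum_jw_j(X_j+Y_j)\tag{P}\label{P}\\
\text{s.t.}\quad&\sum_Jx_{jJ}=1\quad\forall j;\qquad x_{jJ}\le z_J&\quad&\forall j,J\notag\\
&\sum_{K\supseteq J}z_K\le1&&\forall J\label{chain}\\
&\sum_{(u,v)}d(u,v)f^J_{uv}\le B_Jz_J&&\forall J\label{budget}\\
&f^J_{\rm in}(\{j\})\ge f^J_{\rm out}(\{j\}),\qquad f^J_{\rm in}(U)\ge x_{jJ}&&\forall J,\ j\in U\subseteq\{1,\ldots,n\}\label{cut}\\
&x,z,f\ge0.\notag
\end{alignat}
Minimum-cut computations separate over \eqref{cut}, so \eqref{P} is solvable in polynomial time. Let $(x,z,f)$ be an optimal solution and $\LP$ its value.

\begin{lemma}\label{value}
\eqref{P} is feasible, and $\LP\le(1+30\delta)\OPT$.
\end{lemma}
\begin{proof}
Take $L_j=\ell_j+F^*_j\le2H+1$, and define $h$ as in Claim~\ref{path}. For a request $j$, let $I\in\Pc(h)$ contain $t^*_j$, and assign $j$ to the block $J$ of $\Pc(h)$ that follows $I$. Then $|I|\le\delta h(t^*_j)\le\delta(L_j+F^*_j)\le2\delta L_j$. Hence
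\[
0\le s_J-r_j\le F^*_j+2\delta L_j,\qquad |J|\le4|I|\le12H,\qquad |t^*_j-s_J|\le|I|\le4|J|.
\]
By Claim~\ref{path}, $J\in\B$, and the requests assigned to $J$ are eligible for it and lie on a path from $a_J$ of length at most $B_J$. These blocks and paths form an integral solution to \eqref{P}, in which the value of $X_j$ is at most $F^*_j+2\delta L_j$.

If $K\in\Pc(h)$ is near $j$, then $|K|\le\delta(L_j+|K|)$, so $|K|\le2\delta L_j$. All such blocks lie within distance $4\delta L_j$ of $r_j$. They are disjoint, so the value of $Y_j$ is at most $8\delta L_j$. Finally, $\sum_jw_jL_j\le3\OPT$.
\end{proof}

Let $D_j=(1+\delta)X_j$. Call $J\in\B$ {\em useful} for $j$ if $j$ is eligible for $J$ and $s_J\le r_j+D_j$. By Markov's inequality,
\begin{equation}\label{useful}
\sum_{J\text{ useful for }j}x_{jJ}\ \ge\ \frac{\delta}{1+\delta}.
\end{equation}

\subsection{An algorithm for general metrics}\label{general}

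We decompose each $f^J$ into short round trips, and sample every trip independently at a rate proportional to its fractional value. We then perform the sampled trips in the order of their start times. A trip that takes long delays the trips nested inside its block. By \eqref{chain}, deep nesting is unlikely, and we discard the trips for which it occurs. A fast vehicle then keeps up with the remaining work, and the only substantial delays are those paid for by the terms $Y_j$.

We use the following form of the arborescence-packing theorem.

\begin{theorem}[\cite{BFJ,PS}]\label{pack}
Let $f$ be nonnegative rational arc capacities in a rooted digraph, such that every non-root node has at least as much capacity entering it as leaving it. Let $\lambda_v$ be the maximum flow from the root to $v$, and let $z\ge0$ be rational. In polynomial time one can find out-arborescences $T$ from the root, not necessarily spanning, with weights $\mu_T\ge0$ summing to $z$, such that each arc $e$ lies in arborescences of total weight at most $f_e$, and each node $v$ lies in arborescences of total weight at least $\min\{z,\lambda_v\}$.
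\end{theorem}

A {\em trip} of block $J$ is a closed walk from $a_J$ of length at most $3B_J$ that serves only requests eligible for $J$.

\begin{lemma}\label{trips}
For each $J\in\B$, we can find in polynomial time trips $\tau$ of $J$ with weights $y_\tau\ge0$, such that $\sum_\tau y_\tau\le3z_J$, and $\sum_{\tau\ni j}y_\tau\ge x_{jJ}$ for all $j$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{pack} to $f^J$ and $z_J$. By \eqref{cut}, each $j$ lies in arborescences of total weight at least $x_{jJ}$. Double and shortcut each arborescence $T$ to obtain a path of length at most $2d(T)$ through its eligible requests. Cut this path greedily into at most $1+2d(T)/B_J$ subpaths of length at most $B_J$. Join both ends of each subpath to $a_J$, and give the resulting trip weight $\mu_T$. By \eqref{budget}, the total weight is at most $z_J+2z_J$.
\end{proof}

\medskip\hrule
\begin{algorithm}\label{alg}
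Given: $\delta,\e\in(0,\frac12]$. Set $\gamma=\lceil\frac2\delta\ln\frac2\e\rceil$, $m=18\gamma$, and $\sigma=17\kappa m/\delta$.
\begin{enumerate}
\item[A1.] Solve \eqref{R} and \eqref{P}, and compute the trips of Lemma~\ref{trips}.
\item[A2.] {\em Sample} each trip $\tau$ independently with probability $\min\{1,\gamma y_\tau\}$.
\item[A3.] {\em Keep} a sampled trip of block $J$ if fewer than $m$ other sampled trips belong to blocks $K\supseteq J$.
\item[A4.] Sort the kept trips by the left endpoints of their blocks, breaking ties in favor of longer blocks. Process them in this order at speed $\sigma$. For a trip of block $J$, move to $a_J$, wait until time $s_J$ if necessary, and perform the trip.
\end{enumerate}
\end{algorithm}
\hrule\medskip

\paragraph{Analysis.}
By eligibility, no request is served before its release time. Call a request {\em good} if it lies on a kept trip of a block that is useful for it. Good requests are served at their first visit by such a trip, and all other requests are left unserved. We first bound the probability that a request is not good, and then bound the delay of each kept trip.

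\begin{lemma}\label{good}
Each request $j$ is good with probability at least $1-\e$.
\end{lemma}
\begin{proof}
List, in some fixed order, the trips that contain $j$ and belong to blocks useful for $j$. By \eqref{useful}, their total weight is at least $\delta/2$. So the probability that none is sampled is at most $e^{-\gamma\delta/2}\le\e/2$.

Now condition on the event that $\tau$, a trip of block $J$, is the first sampled trip in the list. Every other trip is either known not to be sampled, or is still sampled independently with its original probability. By Lemma~\ref{trips} and \eqref{chain}, the expected number of other sampled trips of blocks $K\supseteq J$ is at most $3\gamma=m/6$. By the Chernoff bound, $\tau$ is discarded with probability at most $2^{-m}\le\e/2$.
\end{proof}

Let $J_1,J_2,\ldots$ be the blocks of the kept trips in the order of step A4, with repetitions, and write $s_i=s_{J_i}$. Every instant lies in at most $m$ of these blocks, as we see by applying the rule in step A3 to a shortest one that contains it.

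\begin{lemma}\label{queue}
Trip $i$ ends by time $s_i+\frac{\delta}{m}\sum_{l:J_l\supseteq J_i}|J_l|$.
\end{lemma}
\begin{proof}
Add an empty trip $0$ at the origin, with $s_0=0$ and $|J_0|=0$. Let $b\le i$ be the largest index such that trip $b$ begins exactly at time $s_b$. The vehicle does not wait between $s_b$ and the end of trip $i$. Trip $l$ has length at most $15\kappa|J_l|$. By \eqref{anchors}, the move that precedes it has length at most $s_l-s_{l-1}+\kappa|J_{l-1}|+\kappa|J_l|$. So trip $i$ ends by time
\[
s_b+\frac1\sigma\Bigl(s_i-s_b+17\kappa\sum_{l=b}^i|J_l|\Bigr).
\]
Each block in this sum either lies in $[s_b,s_i)$ or contains $s_i$. Those of the first kind have total length at most $m(s_i-s_b)$. Those of the second kind contain $J_i$, since a block strictly inside $J_i$ comes later in the order. The lemma follows because $\sigma\ge1+17\kappa m$ and $17\kappa/\sigma=\delta/m$.
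\end{proof}

Let $N_j$ be the sum of $|K|$ over all sampled trips whose block $K$ is near $j$. Lemma~\ref{trips} gives $\E[N_j]\le3\gamma Y_j=mY_j/6$.

\begin{lemma}\label{wait}
A good request $j$ waits for at most $(1+\delta)^2X_j+\frac\delta mN_j$.
\end{lemma}
\begin{proof}
Let $j$ be served by trip $i$, so that $0\le s_i-r_j\le D_j$. At most $m$ kept trips have a block containing $J_i$, and each such block is within distance $D_j$ of $r_j$. Those of length at least $D_j$ are therefore near $j$, and have total length at most $N_j$. The others have total length at most $mD_j$. By Lemma~\ref{queue}, $j$ waits for at most $D_j+\frac\delta m(mD_j+N_j)$.
\end{proof}

\begin{theorem}\label{main}
For all $\delta,\e\in(0,\frac12]$, there is a randomized algorithm for \mwt\ that returns a schedule of speed $O(\delta^{-3}\log\frac1\e)$, serves each request with probability at least $1-\e$, and has expected cost at most $(1+\delta)\OPT$. Its running time is polynomial in the input size, $1/\delta$, and $\log\frac1\e$.
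\end{theorem}
\begin{proof}
By Lemma~\ref{wait}, the expected cost of Algorithm~\ref{alg} is at most $(1+\delta)^2\LP$. Apply Lemmas~\ref{value} and~\ref{good}, and divide $\delta$ by a suitable constant.
\end{proof}

\begin{corollary}\label{all}
In expected polynomial time, one can compute a schedule of speed $O(\delta^{-3}\log(2n))$ that serves all requests and has cost at most $(1+\delta)\OPT$.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg} with $\e=1/(4n)$. All requests are good with probability at least $\frac34$. By Markov's inequality, $\sum_jw_jN_j\le m\sum_jw_jY_j$ with probability at least $\frac34$. When both events occur, the schedule serves everybody and costs at most $(1+\delta)^2\LP$. We repeat until this happens, and rescale $\delta$ as before.
\end{proof}

\paragraph{Inapproximability of \mwt.}
Leaving requests unserved is no substitute for speed. The following theorem is proved in Appendix~\ref{app}.

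\begin{theorem}\label{hard}
There is a constant $\eta>0$ such that the following holds for every $\theta<1$, unless $\mathrm{P}=\mathrm{NP}$. Even for unit weights, no polynomial-time algorithm always finds a speed-$(1+\eta)$ schedule that serves at least $(1-\eta)n$ requests and has cost at most $n^\theta\OPT$.
\end{theorem}

\subsection{\mwt\ on the line}\label{line}

Suppose that each $j\in\{0,\ldots,n\}$ has a position $p(j)\in\mathbb{R}$, and that $d(i,j)=|p(i)-p(j)|$. A single sweep now serves all requests eligible for a block, so we only have to choose the blocks. This is a covering problem, which we solve without failures using the following result. A {\em bottomless rectangle} is a set of the form $[a,b]\times(-\infty,c]$.

\begin{theorem}[\cite{Asin}]\label{color}
For every $k$, a finite planar point set in general position can be $k$-colored in polynomial time so that every bottomless rectangle containing at least $3k-2$ of the points contains all $k$ colors.
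\end{theorem}

The theorem applies to arbitrary multisets as well, by perturbing the points and slightly enlarging the rectangles. Fix $\delta=\frac12$, so that $\kappa=8$, and solve \eqref{R} and \eqref{P}. Give each $K\in\B$ the price $\pi(K)=|K|\sum_{j:K\text{ near }j}w_j$. Then $\sum_K\pi(K)z_K\le\LP$.

\begin{lemma}\label{net}
We can efficiently find $\Sc\subseteq\B$ of total price at most $24\,\LP$ with the following property. For every $j$, there are blocks $J,J'\in\Sc$, useful in time for $j$ in the sense that $s_J,s_{J'}\in[r_j,r_j+D_j]$, such that $p(a_J)-B_J\le p(j)\le p(a_{J'})+B_{J'}$.
\end{lemma}
\begin{proof}
Let $k=|\B|$. For each $J\in\B$, take $\lfloor12kz_J\rfloor$ copies of the point $(s_J,\,p(a_J)-B_J)$. The rectangle $[r_j,r_j+D_j]\times(-\infty,p(j)]$ contains the points of all blocks useful for $j$. By \eqref{useful}, these blocks have total $z$-value at least $\frac13$. So the rectangle contains at least $4k-k=3k$ points.

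Color the points by Theorem~\ref{color}. Every color class then supplies a block $J$ for each $j$, and the cheapest class has price at most $12\,\LP$. A symmetric argument supplies the blocks $J'$. Let $\Sc$ be the union of the two sets.
\end{proof}

The blocks in $\Sc$ may be deeply nested, so we replace them by a partition. The algorithm is as follows, with $C=4+\kappa+48\kappa^2$.
\begin{enumerate}
\item[L1.] Compute $\Sc$, and let $h(t)=\max\bigl\{g(t),\ \max_{K\in\Sc}\bigl(|K|/2-\dist(t,K)\bigr)\bigr\}$.
\item[L2.] During each block $I\in\Pc(h)$ in turn, move to $a_I$, sweep the interval of radius $C|I|$ around it, and return to $a_I$. Serve every released request encountered, and stop when all are served.
\end{enumerate}

\begin{theorem}\label{linethm}
On the line, there is a deterministic polynomial-time algorithm for \mwt\ that serves all requests with speed $O(1)$ and cost $O(1)\cdot\OPT$.
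\end{theorem}
\begin{proof}
The function $h$ is $1$-Lipschitz and at least $g$, so the blocks of $\Pc(h)$ are anchored. Consecutive blocks have comparable lengths, so \eqref{anchors} shows that step L2 needs only constant speed.

Consider $J\in\Sc$. Let $I_0\in\Pc(h)$ contain $s_J$, and let $I$ be the next block. Since $h(s_J)\ge|J|/2$, we have $|J|\le2\kappa|I_0|\le8\kappa|I|$. By \eqref{anchors},
\[
d(a_I,a_J)+B_J\le(4+\kappa)|I|+6\kappa|J|\le C|I|.
\]
So the sweep during $I$ reaches both of the points $p(a_J)\pm B_J$. It begins after $s_J$, and ends by time $s_J+5|I_0|\le s_J+\frac52h(s_J)$.

Now suppose that $s_J\in[r_j,r_j+D_j]$. Then $g(s_J)\le\ell_j+D_j$. If a block $K\in\Sc$ has $|K|/2-\dist(s_J,K)>D_j$, then $\dist(r_j,K)\le|K|$, so $K$ is near $j$. Hence
\[
h(s_J)\le\ell_j+D_j+\sum_{K\in\Sc\text{ near }j}|K|=:M_j.
\]
Apply this to the two blocks that Lemma~\ref{net} gives for $j$. During $[r_j,\,r_j+D_j+\frac52M_j]$, the vehicle visits a position that is at most $p(j)$ and a position that is at least $p(j)$. It therefore serves $j$ in this period. Finally, $\sum_jw_j(D_j+\frac52M_j)=O(\LP+\OPT)=O(\OPT)$.

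All blocks used are anchored and have at most exponential length, so there are polynomially many of them.
\end{proof}

\section{Extensions}\label{extn}

\paragraph{Hard time windows.}
Suppose that request $j$ must be served during a window $[r_j,r_j+\ell_j]$ of positive integer length. If all windows can be met, their lengths can play the role of the radii. We can then fix the blocks in advance, so no nesting arises.

\begin{theorem}\label{windows}
Suppose that some unit-speed schedule meets all windows. For every $\e\in(0,\frac12]$, a randomized polynomial-time algorithm finds a schedule of speed $O(\log\frac1\e)$ that serves each request inside its window with probability at least $1-\e$.
\end{theorem}
\begin{proof}
Let $t^*$ be the given schedule, let $F^*_j=t^*_j-r_j\le\ell_j$, and put $\ell_0=1$. The window lengths satisfy \eqref{radii}. Inequalities \eqref{anchors} and Claim~\ref{path} use only \eqref{radii} and the feasibility of $t^*$, so they apply here. Take $\delta=\frac1{12}$ and $L_j=2\ell_j$. The function $h$ of Claim~\ref{path} is now known to the algorithm. We use the polynomially many blocks of $\Pc(h)$ that start no later than the last deadline.

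A block that meets the window of $j$ has length at most $\delta(L_j+\ell_j)=\ell_j/4$. The time $t^*_j$ is at distance at least $\ell_j/2$ from one end of the window. So the predecessor or the successor of the block containing $t^*_j$ lies entirely inside the window. Assign $j$ to this block $J$. Then $|t^*_j-s_J|\le5|J|$, so the requests assigned to $J$ lie on a path from $a_J$ of length at most $B_J$.

Consider the constraints of \eqref{P} over these blocks, with every $z_J=1$, and with $x_{jJ}=0$ unless $J$ lies inside the window of $j$. We have just shown that they are feasible. Compute a solution and apply Lemma~\ref{trips}. For each block, make $\gamma=\lceil3\ln\frac1\e\rceil$ independent draws. Each draw picks trip $\tau$ with probability $y_\tau/3$, and picks nothing with the remaining probability. Request $j$ is missed with probability at most $\exp(-\gamma\sum_Jx_{jJ}/3)\le\e$.

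During block $J$, the vehicle moves to $a_J$ and performs the drawn trips. By \eqref{anchors}, the move has length at most $6\kappa|J|$. So speed $(6+15\gamma)\kappa$ suffices.
\end{proof}

Taking $\e=1/(2n)$ and repeating, we meet all windows at speed $O(\log(2n))$, regardless of their lengths.

\paragraph{Service times.}
Suppose that request $j$ needs $p_j$ units of uninterrupted service, starting no earlier than $r_j$, and that its waiting time ends when its service is complete. At speed $\sigma$, the service takes time $p_j/\sigma$. This is nonpreemptive weighted flow time on one machine with metric setup times $d(i,j)$, where a setup may be performed before the next job is released.

\begin{corollary}
Theorem~\ref{main} and Corollary~\ref{all} hold with arbitrary service times.
\end{corollary}
\begin{proof}
Put $p_0=0$. Define an \mwt\ instance by $d'(i,j)=d(i,j)+(p_i+p_j)/2$ for $i\ne j$, and $r'_j=r_j+p_j/2$; doubling all times restores integrality. The midpoints of the service intervals in an optimal schedule are feasible for this instance, with cost $\OPT-\sum_jw_jp_j$.

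Conversely, given a speed-$\sigma$ schedule $\{t_j\}$ for the new instance, with $\sigma\ge1$, serve $j$ during the interval of length $p_j/\sigma$ centered at $t_j$. This interval starts no earlier than $r_j$, and the definition of $d'$ leaves enough time for the setups. Request $j$ is completed within $(t_j-r'_j)+p_j$ of its release. So cost $(1+\delta)(\OPT-\sum_jw_jp_j)$ in the new instance gives cost at most $(1+\delta)\OPT$ in the original one.
\end{proof}

\appendix
\section{Proof of Theorem~\ref{hard}}\label{app}

There is a constant $\beta\in(0,1]$ for which the following is NP-hard~\cite{PY,KMR}. Given a metric on $N$ points with distances $1$ and $2$, distinguish between the case that it has a tour of length $N$ and the case that every tour has length at least $(1+\beta)N$. We may assume that $N\ge4/\beta$. Let $\eta=\beta/12$.

Take $k$ copies of the metric, at distance $2$ from each other and from the origin. Put a unit-weight request at each of the $n=kN$ points, and release the requests of copy $i$ at time $(i-1)(N+1)$. All release times are at most $(1+\beta/4)n$.

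In the first case, the vehicle can serve each copy within $N+1$ time units of its release. So $\OPT\le n(N+1)$.

In the second case, consider a route that serves all but $b$ of the points of some copy. The moves that end at these points have total length at least $(1+\beta)N-2b$. Indeed, each move into the copy has length $2$, so the order of service gives a tour of the served points that is no longer than these moves. Each missing point can then be inserted at cost at most $2$. Summing over the copies, serving more than $(1-2\eta)n$ requests at speed $1+\eta$ takes time more than
\[
\frac{(1+\beta-4\eta)n}{1+\eta}\ge\Bigl(1+\frac\beta2\Bigr)n.
\]
So a schedule that serves at least $(1-\eta)n$ requests serves at least $\eta n$ of them after time $(1+\beta/2)n$. Its cost is at least $\eta\beta n^2/4$.

The ratio between the two bounds is $\Omega(k)$. Taking $k$ to be a sufficiently large power of $N$ makes it exceed $n^\theta$. \qed

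\end{document}
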